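\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\tmu}{\mu^{\times}}
\newcommand{\htmu}{\widehat{\mu}^{\times}}

\begin{document}

\title[Short proofs in multiplicative $p$-adic approximation]
{Short proofs for the exponents of multiplicative $p$-adic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$, $\tmu$ and $\htmu$ denote the classical, the multiplicative and the
uniform multiplicative irrationality exponents of $p$-adic numbers. Bugeaud and
Schleischitz proved two inequalities between $\tmu$ and $\htmu$, which yield
$\htmu \le (5+\sqrt5)/2$. We derive these bounds in a few lines from an elementary
estimate for three rational approximations. We also replace their construction of
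numbers with prescribed $\mu$ and $\tmu$ by an explicit series, valid in a larger
range. As a supplement, we show that the maximum of $\htmu$ is $7/2$.
\end{abstract}

\maketitle

\section{Introduction}

If a fraction $x/y$ is close to a given nonzero real number, then $|x|$ and $|y|$
are comparable. Closeness to a $p$-adic number imposes no such constraint, so it
matters whether the size of $x/y$ is measured by $\max\{|x|,|y|\}$ or by
$|xy|^{1/2}$. The second choice has been studied by de Mathan \cite{dM}, by
Badziahin and Bugeaud \cite{BaBu}, and by Bugeaud and Schleischitz \cite{BS}, who
introduced the multiplicative exponents defined below.

Fix a prime number $p$ and let $\xi$ be in $\mathbb{Q}_p$. By a \emph{pair} we
always mean a pair $v=(x,y)$ of nonzero integers. It is \emph{primitive} if $x$ and
$y$ are coprime. We write
\[
H(v)=\max\{|x|,|y|\},\qquad Q(v)=|xy|^{1/2},\qquad L(v)=|y\xi-x|_p ,
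\]
so that $1\le Q(v)\le H(v)\le Q(v)^2$.

\begin{definition}
Assume that $\xi$ is irrational. We denote by $\mu(\xi)$ (resp., $\tmu(\xi)$) the
supremum of all $s$ such that infinitely many pairs satisfy $L(v)\le H(v)^{-s}$
(resp., $L(v)\le Q(v)^{-s}$). We denote by $\htmu(\xi)$ the supremum of all
$\lambda$ such that, for every large real $X$, some pair, primitive or not,
satisfies
\[
Q(v)\le X,\qquad L(v)\le X^{-\lambda}.
\]
\end{definition}

The definitions and the box principle give
\begin{equation}\label{trivial}
2\le\mu(\xi)\le\tmu(\xi)\le2\mu(\xi),\qquad 2\le\htmu(\xi)\le\tmu(\xi).
\end{equation}

The paper \cite{BS} has two principal results: Theorem 2.3, on the joint values of
$\mu$ and $\tmu$, and Theorem 3.1, which bounds $\htmu$. We give short proofs of
both at full strength. The statements are in Sections \ref{s:spec} and
\ref{s:unif}, together with a comparison with earlier arguments. The proofs occupy
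Sections \ref{s:prep} to \ref{s:proofunif} and take nothing for granted except
\eqref{trivial}. Section \ref{s:sharp}, on which they do not depend, determines the
maximum of $\htmu$.

The constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $p$, on $\xi$
and on the fixed real parameters, but never on the index $k$, the pair $v$ or the
number $X$.

\section{On the spectrum of $\tmu/\mu$}\label{s:spec}

The following statement contains \cite[Theorem 2.3]{BS}, where the existence of a
number with these two exponents is obtained for $\nu>5+\sqrt{17}$.

\begin{theorem}\label{t:spec}
Let $\mu$ and $\nu$ be real numbers with
\[
\nu\ge3+\sqrt5,\qquad \nu/2\le\mu\le\nu .
\]
Put $\theta=2\mu/\nu-1$ and
\[
n_k=\lfloor\mu^k\rfloor,\qquad
m_k=k+\Bigl\lfloor\frac{\theta\mu^k\log p}{\log(p+1)}\Bigr\rfloor,\qquad
\xi=\sum_{k\ge1}\frac{p^{n_k}}{(p+1)^{m_k}}\in\mathbb{Z}_p .
\]
Then $\xi$ is irrational, $\mu(\xi)=\mu$ and $\tmu(\xi)=\nu$. In particular,
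$\tmu/\mu$ takes every value in $[1,2]$.
\end{theorem}

In \cite{BS}, an auxiliary number is first built with Schneider's continued
fractions. Blocks of its digits are then erased, and approximations are transferred
between the two numbers. Each exponent comes from its own family of
approximations. Here the partial sums of one series realize both exponents, and
the size of their denominators sets the quotient.

Our series is a variant of $\sum p^{\lfloor\mu^k\rfloor}$, whose irrationality
exponent was found by Bugeaud and Pejkovi\'c \cite{BuPe}. The way we exclude the
other approximations is standard for lacunary series. In the real case it leads to
the same threshold $(3+\sqrt5)/2$; see Levesley, Salp and Velani
\cite[Section 8]{LSV}.

\section{Upper bounds for $\htmu$}\label{s:unif}

Our main purpose is a short proof of the next result, which is
\cite[Theorem 3.1]{BS}. We use the conventions $2/0=+\infty$ and $2/\infty=0$.

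\begin{theorem}[Bugeaud and Schleischitz]\label{t:unif}
For every irrational $\xi$ in $\mathbb{Q}_p$, we have
\begin{align}
\htmu(\xi)&\le3+\frac{2}{\tmu(\xi)-2},\label{A}\\
\tmu(\xi)&\ge\htmu(\xi)^2-3\htmu(\xi)+3,\label{B}\\
\htmu(\xi)&\le\frac{5+\sqrt5}{2}.\label{C}
\end{align}
\end{theorem}

The original proof treats \eqref{A} and \eqref{B} separately. For \eqref{B}, it
shows that the best approximations may be assumed to alternate between $|x|>|y|$
and $|x|<|y|$, and compares those of indices $k$ and $k+2$. It then eliminates a
parameter measuring their imbalance, through several cases and a refined form of
\eqref{A}. We keep from \cite{BS} the idea of using three consecutive best
approximations. The new point is the symmetric inequality \eqref{three} below, which
holds for any three pairwise non-proportional pairs. It removes the alternation
argument, the parameter and the cases, and all three bounds are read off from the
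single chain of inequalities \eqref{chain}.

A different approach is due to Bugeaud \cite{Bu}, who expresses $\tmu$ and $\htmu$
through the partial quotients of a sequence of rational numbers. He announces other
proofs of some results of \cite{BS} for the last section of \cite{Bu}, which we
have not seen. Our argument needs no translation into continued fractions.

It is left open in \cite{BS} whether \eqref{C} is optimal, and even whether $\htmu$
can exceed $3$. One further step answers both questions.

\begin{theorem}\label{t:sharp}
Every irrational $\xi$ in $\mathbb{Q}_p$ with $\htmu(\xi)>3$ satisfies
\begin{equation}\label{D}
\htmu(\xi)\le1+\frac{\tmu(\xi)-1}{\sqrt{\tmu(\xi)-2}} .
\end{equation}
The maximum of $\htmu$ is $7/2$, and it is attained at
$\prod_{j\ge0}(1+p^{4^j})$.
\end{theorem}

\begin{problem}
Does $\htmu$ take every value between $3$ and $7/2$?
\end{problem}

\section{Preparatory results}\label{s:prep}

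In this section, $\xi$ is any element of $\mathbb{Q}_p$. For a pair $v$ and a
positive integer $g$, we have
\begin{equation}\label{mult}
H(gv)=gH(v),\qquad Q(gv)=gQ(v),\qquad L(gv)\ge L(v)/g .
\end{equation}
For indexed pairs $v_i=(x_i,y_i)$, we abbreviate $H(v_i)$, $Q(v_i)$, $L(v_i)$ to
$H_i$, $Q_i$, $L_i$, and we put $\Delta_{ij}=x_iy_j-x_jy_i$. The first part of the
following lemma is classical; compare \cite[Lemma 4.1]{BS}.

\begin{lemma}\label{lem}
Two non-proportional pairs $v_a,v_b$ satisfy
\begin{equation}\label{two}
1\le2H_aH_b\max\{L_a,L_b\}.
\end{equation}
Three pairwise non-proportional pairs $v_a,v_b,v_c$ satisfy
\begin{equation}\label{three}
1\le2Q_aQ_bQ_c\max\{L_a,L_b,L_c\}.
\end{equation}
\end{lemma}

\begin{proof}
The nonzero integer $\Delta_{ab}$ equals $y_a(y_b\xi-x_b)-y_b(y_a\xi-x_a)$. Hence
\begin{equation}\label{det}
|\Delta_{ab}|^{-1}\le|\Delta_{ab}|_p\le\max\{L_a,L_b\},
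\end{equation}
and \eqref{two} follows from $|\Delta_{ab}|\le2H_aH_b$.

For \eqref{three}, label the pairs so that $|x_a/y_a|\le|x_b/y_b|\le|x_c/y_c|$.
Then
\begin{equation}\label{order}
|\Delta_{ab}|\le2|x_by_a|,\qquad|\Delta_{bc}|\le2|x_cy_b|,\qquad\text{so}\quad
|\Delta_{ab}\Delta_{bc}|\le(2Q_aQ_bQ_c)^2 .
\end{equation}
It remains to apply \eqref{det} to both determinants.
\end{proof}

\section{Proof of Theorem \ref{t:spec}}\label{s:proofspec}

\begin{proof}
We have $0\le\theta\le1$ and $\mu\ge(3+\sqrt5)/2$, and the sequences $(n_k)$ and
$(m_k)$ are strictly increasing. Write the $k$-th partial sum of the series as
$x_k/y_k$, with $y_k=(p+1)^{m_k}$. Since $x_k\equiv p^{n_k}\pmod{p+1}$, the pair
$v_k=(x_k,y_k)$ is primitive. As a real number, the $j$-th term of the series is
$p^{(1-\theta)\mu^j+O(j)}$. Therefore $x_k/y_k=p^{(1-\theta)\mu^k+O(k)}$, while
$y_k=p^{\theta\mu^k+O(k)}$. As $(1+\theta)/2=\mu/\nu$, we obtain
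\[
H_k=p^{\mu^k+O(k)},\qquad Q_k=p^{\mu^{k+1}/\nu+O(k)},\qquad
L_k=p^{-n_{k+1}}=p^{-\mu^{k+1}+O(1)} .
\]
Thus
\begin{equation}\label{partial}
L_k=H_k^{-\mu+o(1)}=Q_k^{-\nu+o(1)} .
\end{equation}

Let now $v$ be a primitive pair different from all the $\pm v_j$, and put $H=H(v)$.
The positive numbers $H_jL_j$ tend to $0$. So there is a least $k$ with
$2HH_kL_k<1$, and $k$ tends to infinity with $H$. By \eqref{two},
\[
L(v)\ge(2HH_k)^{-1}.
\]
For large $H$, the minimality of $k$ gives
$2H\ge(H_{k-1}L_{k-1})^{-1}=H_k^{1-1/\mu+o(1)}$. Consequently,
\begin{equation}\label{others}
L(v)\ge H^{-\kappa-o(1)},\qquad\text{where}\quad
\kappa=2+\frac1{\mu-1}\le\frac{3+\sqrt5}2\le\frac\nu2\le\mu .
\end{equation}

We have seen that $L$ vanishes at no primitive pair. As $\xi\ne0$, this shows that
$\xi$ is irrational. Let $\varepsilon>0$. By \eqref{partial}, \eqref{others} and
$H(v)\le Q(v)^2$, the estimates
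\[
L(v)\gg H(v)^{-\mu-\varepsilon},\qquad L(v)\gg Q(v)^{-\nu-\varepsilon}
\]
hold for all primitive pairs, and by \eqref{mult} they extend to all pairs. Hence
$\mu(\xi)\le\mu$ and $\tmu(\xi)\le\nu$. By \eqref{partial}, both are equalities.
\end{proof}

\section{Proof of Theorem \ref{t:unif}}\label{s:proofunif}

We select best approximations by minimizing $QL$ instead of $L$, which takes care
of the non-primitive pairs. Best approximations along which $QL$ decreases are
already used in \cite[Section 3]{Bu}. For a real analogue of the function $\psi$
below, see \cite{Mo}.

\begin{proof}
If $\htmu(\xi)\le3$, then \eqref{A} and \eqref{C} are obvious, and \eqref{B}
follows from \eqref{trivial} because $t^2-3t+3\le t$ on $[1,3]$. Otherwise, fix
$\lambda$ with $3<\lambda<\htmu(\xi)$ and put
\[
\psi(X)=\min\{Q(v)L(v)\,:\,Q(v)\le X\},\qquad X\ge1 .
\]
This step function is positive and non-increasing, and $\psi(X)\le X^{1-\lambda}$
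for large $X$. Its jumps therefore form an unbounded sequence $Q_1<Q_2<\cdots$.
Choose a pair $v_k$ with $Q(v_k)=Q_k$ and $Q_kL_k=\psi(Q_k)$. Every pair with
smaller $Q$ has larger $QL$, so $v_k$ is primitive by \eqref{mult}. Thus no two of
the $v_k$ are proportional. Since $Q_kL_k$ decreases, so does $L_k$.

If $Q_k\le Q(v)<Q_{k+1}$ and $L(v)\le Q(v)^{-s}$ with $s\ge1$, then
$Q_kL_k\le Q(v)^{1-s}\le Q_k^{1-s}$. It follows that
\begin{equation}\label{limsup}
\tmu(\xi)=\limsup_{k\to\infty}\frac{\log L_k^{-1}}{\log Q_k}.
\end{equation}

For large $k$, we have
\begin{equation}\label{chain}
Q_kQ_{k+1}^{\lambda-1}\;\le\;L_k^{-1}\;\le\;
2\min\bigl\{Q_k^2Q_{k+1}^2,\;Q_kQ_{k+1}Q_{k+2}\bigr\}.
\end{equation}
The lower bound comes from $Q_kL_k=\psi(X)\le X^{1-\lambda}$ as $X$ increases to
$Q_{k+1}$. The two upper bounds are \eqref{two}, combined with $H\le Q^2$, and
\eqref{three}.

The outer terms of \eqref{chain} give $Q_{k+1}^{\lambda-3}\le2Q_k$ and
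$Q_{k+1}^{\lambda-2}\le2Q_{k+2}$. After a shift of the index in the second
inequality, this reads
\begin{equation}\label{growth}
Q_k^{\lambda-2}\ll Q_{k+1}\ll Q_k^{1/(\lambda-3)} .
\end{equation}
Hence $(\lambda-2)(\lambda-3)\le1$, so that $\lambda\le(5+\sqrt5)/2$. Inserting
\eqref{growth} into $Q_kQ_{k+1}^{\lambda-1}\le L_k^{-1}\le2Q_k^2Q_{k+1}^2$ and using
\eqref{limsup}, we get
\[
1+(\lambda-1)(\lambda-2)\le\tmu(\xi)\le2+\frac2{\lambda-3}.
\]
Letting $\lambda$ tend to $\htmu(\xi)$ proves \eqref{C}, \eqref{B} and \eqref{A}.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

The idea is to build a fourth approximation out of three consecutive ones.

\begin{proof}[Proof of the upper bounds]
Assume that $\htmu(\xi)>3$ and keep the notation of Section \ref{s:proofunif}. By
\eqref{trivial} and \eqref{A}, we have $3<\tmu(\xi)<\infty$. Let $k$ be large, and
write $\{k,k+1,k+2\}=\{a,b,c\}$ with $|x_a/y_a|\le|x_b/y_b|\le|x_c/y_c|$.

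If $b\ne k$, then one of $\Delta_{ab}$, $\Delta_{bc}$ is $\pm\Delta_{k+1,k+2}$, and
\eqref{chain}, \eqref{det} and \eqref{order} give
\[
Q_kQ_{k+1}^{\lambda}Q_{k+2}^{\lambda-1}\le(L_kL_{k+1})^{-1}
\le|\Delta_{ab}\Delta_{bc}|\le4(Q_kQ_{k+1}Q_{k+2})^2 .
\]
This is impossible for large $k$, since $\lambda>3$. Thus $b=k$.

Put $P=L_k^{-1}$. This is a power of $p$ which, by \eqref{det}, divides
$\Delta_{ka}$ and $\Delta_{kc}$. Hence
\[
w=\bigl(x_a\Delta_{kc}/P,\;y_c\Delta_{ka}/P\bigr)
\]
is a pair. The first two inequalities in \eqref{order} give
$Q(w)\le2L_kQ_kQ_{k+1}Q_{k+2}$. In the identity
\[
y_c\Delta_{ka}\,\xi-x_a\Delta_{kc}=\Delta_{ka}(y_c\xi-x_c)-x_k\Delta_{ac},
\]
both terms on the right have $p$-adic absolute value at most $L_{k+1}$. Therefore
$L(w)\le L_{k+1}/L_k$.

Fix $s>\tmu(\xi)$, so that $L(v)\gg Q(v)^{-s}$ for all pairs $v$. Set
$q_k=\log Q_k$ and $\ell_k=\log L_k^{-1}$. Taking $v=w$, we find
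\begin{equation}\label{fourth}
(s-1)\ell_k\le sq_k+(sq_{k+1}+sq_{k+2}-\ell_{k+1})+O(1).
\end{equation}
Put $\rho=(s-1)/(\lambda-1)>1$. For large $k$ we have $\ell_k\le sq_k$, so
\eqref{chain} gives $(\lambda-1)q_{k+1}\le\ell_k-q_k\le(1-1/s)\ell_k$. Thus
$\ell_{k+1}\le sq_{k+1}\le\rho\ell_k$ for all large $k$, and the parenthesis on the
right of \eqref{fourth} is at most
\[
\rho\ell_k+(\rho-1)\ell_{k+1}\le\rho^2\ell_k .
\]
Dividing \eqref{fourth} by $\ell_k$ and using \eqref{limsup}, we get
$s-1\le s/\tmu(\xi)+\rho^2$. As $s$ tends to $\tmu(\xi)$ and $\lambda$ to
$\htmu(\xi)$, this becomes
\[
\tmu(\xi)-2\le\Bigl(\frac{\tmu(\xi)-1}{\htmu(\xi)-1}\Bigr)^2,
\]
which is \eqref{D}.

With $t=\sqrt{\tmu(\xi)-2}>1$, the bounds \eqref{D} and \eqref{A} are $1+t+1/t$ and
$3+2/t^2$. The first is at most $7/2$ if $t\le2$, and the second is at most $7/2$
if $t\ge2$.
\end{proof}

\begin{proof}[Proof that $7/2$ is attained]
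Let $\xi=\prod_{j\ge0}(1+p^{4^j})$, the value at $p$ of the generating series of
the Moser--de Bruijn sequence. For $n\ge1$, put
\[
A_n=\prod_{j=0}^{n-1}(1+p^{4^j}),\qquad
B_n=(1-p)\prod_{j=0}^{n-1}(1+p^{2\cdot4^j}).
\]
Euler's telescoping identity gives $A_nB_n=1-p^{4^n}$, so $B_n$ tends to $1/\xi$ in
$\mathbb{Q}_p$. All factors being $p$-adic units, we have
\[
|\xi-A_n|_p=p^{-4^n},\qquad|B_n\xi-1|_p=|B_n-1/\xi|_p=p^{-2\cdot4^n},
\]
while $A_n\asymp p^{4^n/3}$ and $|B_n|\asymp p^{2\cdot4^n/3}$. If $\xi$ were a
fraction $x/y$, then $yA_n-x$ would be a nonzero multiple of $p^{4^n}$ of size
$O(p^{4^n/3})$. So $\xi$ is irrational.

The pairs $u_{2n}=(A_n,1)$ and $u_{2n+1}=(1,B_n)$ satisfy
\[
Q(u_k)\asymp p^{2^k/6},\qquad L(u_k)=p^{-2^k}\asymp Q(u_k)^{-6}.
\]
As in \cite[Section 5]{BS}, we fill the gaps between them by multiplying by powers
of $p$. Given a large $X$, take $k$ with $Q(u_k)\le X<Q(u_{k+1})$, so that
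$X\ll Q(u_k)^2$. Let $M$ be the largest power of $p$ with $Q(Mu_k)\le X$. Then
\[
L(Mu_k)=L(u_k)/M\ll Q(u_k)^{-5}X^{-1}\ll X^{-7/2}.
\]
Hence $\htmu(\xi)\ge7/2$, and equality holds by the upper bound.
\end{proof}

\end{document}
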